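\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Char}{\operatorname{char}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Finite groups acting on surfaces]{Finite groups acting on
geometrically rational surfaces: a short proof of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

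\begin{abstract}
We give a short proof of the theorem of Shramov and Vologodsky that
characterizes the geometrically rational surfaces, over a field with all
roots of~$1$, whose birational automorphism groups have bounded finite
subgroups. After a reduction to abelian groups, the main tools are
adjunction, B\'ezout's theorem, and residues of quadratic forms. We need
neither the classification of minimal rational surfaces, nor that of
Sarkisov links, nor a study of del Pezzo surfaces degree by degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\KK$ be a field that \emph{contains all roots of~$1$}, meaning that
each polynomial $x^n-1$ is a product of linear factors over~$\KK$. Then
arbitrarily large finite cyclic groups act on any variety of the form
$\PP^1\times Y$. One may ask whether a geometrically rational variety
can have large finite groups of birational automorphisms for any other
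reason. For curves, T.\,Bandman and Yu.\,Zarhin showed that it cannot: in
characteristic zero, a finite group acting faithfully on a conic without
$\KK$-points has at most four elements \cite[Corollary~4.11]{BZ}.

One says that a group has \emph{bounded finite subgroups} if the orders
of its finite subgroups have a common upper bound. Yu.\,Prokhorov and
C.\,Shramov established this property, again in characteristic zero, for
the birational automorphism group $\Bir(X)$ of a geometrically rational
surface $X$ that has a $\KK$-point and is not rational
\cite[Theorem~1.6]{PS}. The general result is due to C.\,Shramov and
V.\,Vologodsky.

\begin{theorem}[{\cite[Theorem~1.3]{SV}}]\label{theorem:main}
Suppose that the field $\KK$ contains all roots of~$1$, that
$\Char\KK\neq 2$, and that $\KK$ is perfect if $\Char\KK=3$. For a
geometrically rational surface $X$ over $\KK$ the following are
equivalent.
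\begin{itemize}
\item[(i)] The group $\Bir(X)$ has bounded finite subgroups.
\item[(ii)] There is no conic $C$ over $\KK$ such that $X$ is birational
to~$\PP^1\times C$.
\end{itemize}
\end{theorem}

As usual, $X$ is understood to be smooth and projective. Over a perfect
field this is no restriction. Over an imperfect field the statement
would be false for arbitrary $X$, see Remark~\ref{remark:smooth}.

The purpose of this paper is to give a simpler proof of
Theorem~\ref{theorem:main}. The only earlier proof that we know is the
one in~\cite{SV}. It starts from the classification of $G$-minimal
surfaces~\cite{Isk80}. Del Pezzo surfaces are then examined according to
their degree, using division algebras, Weil restrictions of conics,
two-dimensional tori, and Weyl groups; over a perfect field one can
appeal instead to a boundedness theorem for anisotropic reductive
groups, also proved in~\cite{SV}. Conic bundles with zero, one, and two
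degenerate fibers are treated separately. Finally, the number of
degenerate fibers is controlled by a theorem of V.\,Iskovskikh
\cite[Theorem~1.6(iii)]{Isk96} from the theory of Sarkisov links.

None of these steps appears below. It is enough to bound
\emph{abelian} groups $G$ of prime power order, and every representation
of such a group is triangular over~$\KK$ itself. This leads to three
short arguments.
\begin{itemize}
\item There are invariant pencils in the adjoint linear systems of an
ample divisor. The last of them gives either an invariant conic bundle
or a del Pezzo surface (Proposition~\ref{proposition:pencil}).
\item In the del Pezzo case, $G$ lies in the stabilizer of a surface of
bounded degree in a triangular group. Under condition~(ii) the
stabilizer is finite, so B\'ezout's theorem bounds its order
(Proposition~\ref{proposition:dP}).
\item In the conic bundle case, two intersection inequalities bound the
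discriminant. If $G$ is large, the discriminant lies in $\{0,\infty\}$,
and then an explicit equation contradicts~(ii)
(Proposition~\ref{proposition:CB}).
\end{itemize}

Besides general facts on surfaces and algebraic groups, we quote the
theorems of Milnor and Springer on quadratic forms and the very
ampleness of $-6K$ on a del Pezzo surface. For imperfect fields we also
quote the genus change formula. Over such fields equivariant resolution
produces surfaces that are regular but possibly not smooth, and, unlike
the argument in~\cite{SV}, ours does not require a smooth equivariant
model. On the other hand, our constant in the del Pezzo case is far
worse than that of~\cite{SV}. The other results of that paper are
neither used nor reproved here.

Several of the ideas are borrowed. The division into two cases, and the
study of a group acting on a conic bundle through the generic fiber and
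the discriminant, follow \cite{BZ}, \cite{PS}, and~\cite{SV}. Actions of
$\Gm$ and $\Ga$ are used in~\cite{SV} to split off a factor $\PP^1$, just
as here. Termination of adjunction is the classical method of
Castelnuovo and Enriques, and Lemma~\ref{lemma:fibers} is a crude form of
the Noether--Fano method that underlies~\cite{Isk96}. For bounds on
automorphism groups in terms of the degree see~\cite{Szabo}, and for the
principle that large abelian groups acting in a bounded family come from
tori see~\cite{Moraga}.

\smallskip
The three arguments occupy \S\ref{section:pencils},
\S\ref{section:dP}, and~\S\ref{section:CB}. They are put together
in~\S\ref{section:proof}. Appendix~\ref{section:appendix} contains a
proof of the classical fact about $\Gm$ and $\Ga$ just mentioned.

\smallskip
From now on $\KK$ and $X$ are as in Theorem~\ref{theorem:main}. In
particular, if $\KK$ is imperfect, then $\Char\KK\ge5$. We write
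$\bar\KK$ for an algebraic closure of~$\KK$, and a subscript indicates
extension of scalars. Conics are smooth. We call $X$ \emph{ruled} if
$\KK(X)=\LL(s)$ for a subfield $\LL\supset\KK$ and an element $s$
transcendental over~$\LL$. We repeatedly use the following remark. In a
representation of a finite abelian group over a field with all roots
of~$1$, all eigenvalues lie in the field, so there is an invariant
complete flag.

\section{Invariant pencils}\label{section:pencils}

The goal of this section is to find, for a finite abelian subgroup of
$\Bir(X)$, an invariant pencil of curves of genus $0$ or~$1$.

A \emph{model} of $X$ is a regular projective surface over $\KK$ with
function field~$\KK(X)$. The basic birational geometry of such surfaces
is the same as in the smooth case; see \cite{Lipman} and
\cite[Chapter~9]{Liu}, or the summary in~\cite[\S2.3]{BFSZ}. Namely,
singularities are resolved by alternately normalizing and blowing up the
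singular points. Rational maps to projective varieties are resolved by
blowing up closed points, and any two models are connected by such
blow-ups and their inverses. A prime divisor $F$ on a model $Y$ with
$F^2<0$ and $K_Y\cdot F<0$ can be blown down, giving another model; in
this case $F\cong\PP^1_{\LL}$ for a finite extension $\LL$ of $\KK$,
and~$F^2=-[\LL:\KK]$.

\begin{lemma}\label{lemma:model}
Every model $Y$ of $X$ satisfies $H^1(\cO_Y)=H^2(\cO_Y)=0$ and carries a
nef divisor $N$ with $K_Y\cdot N<0$.
\end{lemma}

\begin{proof}
Both properties are preserved by blow-ups and blow-downs. For the second
one, take the pull-back or the push-forward of $N$ and use the fact that
the relative canonical divisor is effective. They hold for $\PP^2$, and
hence for the smooth surface $X_\LL$, where $\LL$ is a finite extension
over which $X$ becomes rational. They pass to $X$ by flat base change
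and by push-forward along $X_\LL\to X$, respectively, and then to~$Y$.
\end{proof}

Recall that a regular projective curve $C$ over a field $\LL$ with
$\Char\LL\neq2$ is a conic if $H^0(\cO_C)=\LL$ and $H^1(\cO_C)=0$.
Indeed, it is the zero locus of a ternary quadratic form
\cite[Proposition~9.3.16]{Liu}, and a non-zero vector in the kernel of
the form would give a non-regular point.

\begin{lemma}\label{lemma:base}
Let $\LL\subset\KK(X)$ be a subfield of transcendence degree $1$ over
$\KK$ that is algebraically closed in $\KK(X)$. Then $\LL=\KK(C)$ for a
conic~$C$. In particular, $X$ is ruled if and only if it is birational
to the product of $\PP^1$ and a conic.
\end{lemma}

\begin{proof}
Let $C$ be the regular projective curve with function field $\LL$. On a
suitable model we get a morphism $\phi\colon Y\to C$ with
$\phi_*\cO_Y=\cO_C$. Thus $H^0(\cO_C)=\KK$ and
$H^1(\cO_C)\subset H^1(\cO_Y)=0$. For the last assertion note that $\LL$
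is algebraically closed in~$\LL(s)$.
\end{proof}

We say that a group $G\subset\Bir(X)$ \emph{preserves a conic bundle} if
there is a $G$-stable field $\LL$ with $\KK\subset\LL\subset\KK(X)$ such
that $\KK(X)$ is the function field of a conic over~$\LL$.

\begin{proposition}\label{proposition:pencil}
Let $G\subset\Bir(X)$ be a finite abelian group that does not preserve a
conic bundle. Then $G$ acts biregularly on a model $Y$ with $-K_Y$
ample. Moreover, $|-K_Y|$ contains a $G$-invariant pencil without fixed
components whose generic member $E$ is a regular curve with
$h^0(\cO_E)=h^1(\cO_E)=1$.
\end{proposition}

\begin{proof}
Take a projective surface with function field $\KK(X)^G$, normalize it
in $\KK(X)$, and resolve the singularities by the canonical procedure
above. This gives a model with a biregular action of~$G$. Let $Y$ be
such a model with the least Picard number, put $K=K_Y$, and choose a
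$G$-invariant very ample divisor~$H$.

By Lemma~\ref{lemma:model} we have $h^0(H+nK)=0$ for large~$n$. Let
$n\ge1$ be the least positive integer with $h^0(H+nK)\le 1$. Then
$H^0(H+(n-1)K)$ has dimension at least $2$, so it contains a
two-dimensional invariant subspace $\langle s_0,s_1\rangle$. Let $M$ and
$R$ be the movable and the fixed part of this pencil, so that
\[
H+(n-1)K\sim M+R.
\]
Put $t=s_1/s_0$. The generic member of the movable part is an integral
curve $E\subset Y_{\KK(t)}$ with function field $\KK(X)$. Let $\tilde E$
be its normalization. The field $\LL=H^0(\cO_{\tilde E})$ is the
algebraic closure of $\KK(t)$ in $\KK(X)$, so it is $G$-stable. By
assumption $\tilde E$ is not a conic over~$\LL$. Taking dimensions over
$\KK(t)$ for the two curves, we obtain
\begin{equation}\label{eq:genus}
0<h^1(\cO_{\tilde E})\le h^1(\cO_E)\le h^2(-M)=h^0(K+M),
\end{equation}
where the last inequality holds because $H^1(\cO_Y)=0$. Hence the class
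$H+nK\sim(K+M)+R$ contains an effective divisor~$D$. It is unique by the
choice of $n$, and therefore $G$-invariant.

We claim that $D$ is nef. Suppose that $D\cdot F_1<0$ for a prime
divisor $F_1$, and let $F=F_1+\ldots+F_r$ be the sum of its distinct
$G$-translates. Then $K\cdot F_1<0$ because $H$ is ample, and
$F_1^2\le F\cdot F_1<0$ because $D$ is effective and invariant. So $F_1$
is a projective line over an extension of $\KK$ of degree $-F_1^2$, and
all the numbers $F_i\cdot F_1$ are divisible by this degree. Now
$F\cdot F_1<0$ shows that $F_1$ meets no other~$F_i$. Thus the $F_i$ are
disjoint and can be blown down equivariantly, contrary to the choice
of~$Y$.

Since $h^2(D)\le h^2(\cO_Y)=0$, the Riemann--Roch theorem gives
\[
1=h^0(D)\ge 1+\tfrac12(D^2-K\cdot D).
\]
So $K\cdot D\ge D^2\ge0$, and $H\cdot D=D^2-nK\cdot D\le0$. This means
that $D=0$. Therefore $-nK\sim H$ is ample, $R=0$, and $M\sim -K$.

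It follows that all the dimensions in~\eqref{eq:genus} are equal to~$1$.
As $H^1(\cO_{\tilde E})$ is a vector space over $\LL$, we get
$\LL=\KK(t)$, so that $h^0(\cO_E)=h^0(\cO_{\tilde E})=1$. Hence
$\chi(\cO_E)=\chi(\cO_{\tilde E})$, that is, $E=\tilde E$.
\end{proof}

\section{Del Pezzo surfaces}\label{section:dP}

Here we bound the groups that do not preserve a conic bundle. We need
two known results.

\begin{theorem}[{\cite{Demazure}, \cite[\S\S2, 4]{HW}}]\label{theorem:HW}
Let $V$ be a normal Gorenstein projective rational surface over an
algebraically closed field, with $-K_V$ ample. Then $K_V^2\le9$ and
$-6K_V$ is very ample.
\end{theorem}

\begin{theorem}[{\cite{Tate}, \cite[Theorem~1.2]{Tanaka}}]
\label{theorem:Tate}
Over a field of characteristic $p\ge5$, a regular projective curve $E$
with $h^0(\cO_E)=h^1(\cO_E)=1$ is smooth.
\end{theorem}

The latter is the genus one case of the genus change formula: for a
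non-smooth $E$ the formula reads $2g-2+(p-1)e=0$ with integers $g\ge0$
and $e\ge1$. If $\KK$ is perfect, we use only the case of smooth $V$ in
Theorem~\ref{theorem:HW}, and we do not use Theorem~\ref{theorem:Tate}.

\begin{lemma}\label{lemma:embedding}
Let $Y$ be as in Proposition~\ref{proposition:pencil}. Then $|-6K_Y|$
embeds $Y$ into $\PP^n$ as a surface of degree $d\le324$, and $n\le325$.
\end{lemma}

\begin{proof}
The surface $Y_{\bar\KK}$ is integral, rational, and Gorenstein. If
$\KK$ is perfect, it is smooth. Otherwise a general member of the
anticanonical pencil is smooth by Theorem~\ref{theorem:Tate}. So
$Y_{\bar\KK}$ is smooth along an ample Cartier divisor. Its
singularities are then isolated, and it is normal by Serre's criterion.
In both cases Theorem~\ref{theorem:HW} applies and gives
$d=36K_Y^2\le324$. Finally, $n\le d+1$ because $Y_{\bar\KK}$
spans~$\PP^n$.
\end{proof}

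\begin{proposition}\label{proposition:dP}
There is an absolute constant $B$ with the following property. If $X$ is
not ruled, and $G\subset\Bir(X)$ is an abelian group of prime power
order that does not preserve a conic bundle, then~$|G|\le B$.
\end{proposition}

\begin{proof}
Take $Y\subset\PP^n$ as in Lemma~\ref{lemma:embedding}. We choose a
basis $x_0,\ldots,x_n$ of $H^0(-6K_Y)$ and a group $\Gamma$ of
projective transformations containing $G$ as follows.
\begin{itemize}
\item If $|G|$ is invertible in $\KK$, take a basis of eigenvectors
of~$G$. Let $\Gamma$ be the torus of diagonal matrices with first
entry~$1$.
\item If $|G|$ is a power of $p=\Char\KK$, let $s_0,s_1$ be a basis of
the invariant anticanonical pencil with $s_0$ fixed by~$G$. Extend
$x_0=s_0^6$, $x_1=s_0^5s_1$ to a basis adapted to an invariant complete
flag. Let $\Gamma$ be the group of unitriangular substitutions
$x_i\mapsto x_i+\sum_{j<i}a_{ij}x_j$.
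\end{itemize}
Let $S\subset\Gamma(\bar\KK)$ be the stabilizer of $Y_{\bar\KK}$. It
contains $G$ and preserves the affine open subset $x_0\neq0$. It acts
faithfully on $Y_{\bar\KK}$, since this surface is irreducible and
spans~$\PP^n$.

The surface $Y_{\bar\KK}$ is cut out set-theoretically by forms $f$ of
degree $d$, namely by the cones over its general projections to~$\PP^3$.
The group $\Gamma$ is open in an affine space of matrices of dimension
at most $n^2$, and $S$ is defined in it by the equations $f(gy)=0$ for
$y\in Y(\bar\KK)$. These have degree at most $d$ in the entries of~$g$.
So if $S$ is finite, B\'ezout's theorem gives
\[
|G|\le|S|\le d^{\,n^2},
\]
and we are done. We suppose that $S$ is infinite and derive a
contradiction.

If $\Gamma$ is the diagonal torus, then $S$ contains the image of a
non-trivial cocharacter of $\Gamma$, and all cocharacters are defined
over~$\KK$. If $\Gamma$ is unitriangular and $\KK$ is perfect, then the
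identity component of $S$ is a unipotent group defined over $\KK$, so it
contains $\Ga$ over~$\KK$ by \cite[Corollary~15.5(ii)]{Borel}. In either
case $\Gm$ or $\Ga$ acts non-trivially on the affine surface
$Y\cap\{x_0\ne0\}$, and $X$ is ruled by Lemma~\ref{lemma:Rosenlicht}.

There remains the case when $\Gamma$ is unitriangular and $\KK$ is
imperfect, so that $p\ge5$. We work over $\bar\KK$ and choose a subgroup
$U\cong\Ga$ of~$S$. The function $t=x_1/x_0=s_1/s_0$ satisfies
\[
t(uy)=t(y)+c(u)
\]
for a homomorphism $c\colon U\to\Ga$. Thus $U$ preserves the
anticanonical pencil. The base locus $\Sigma$ of the pencil is finite
and non-empty, and the connected group $U$ fixes it pointwise. A general
member $E_0$ of the pencil is a smooth curve of genus one by
Theorem~\ref{theorem:Tate}, so its automorphisms fixing a given point
form a group of order dividing~$24$. Every element of $U$ has order $1$
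or~$p$. Hence an element $u$ with $c(u)=0$ acts trivially on a general
member, and so $u=1$.

It follows that the morphism
\[
U\times(E_0\setminus\Sigma)\to Y_{\bar\KK},\qquad (u,y)\mapsto uy,
\]
is injective on $\bar\KK$-points, since $t(uy)$ determines~$u$. So it is
dominant and purely inseparable. Then $\bar\KK(Y)$ contains the genus
one field $\bar\KK(E_0)^{p^k}$ for some~$k$. This is impossible, because
a rational surface cannot dominate a curve of genus one.
\end{proof}

\section{Conic bundles}\label{section:CB}

We turn to groups that preserve a conic bundle. The first lemma is a
variant of the result of Bandman and Zarhin.

\begin{lemma}[{cf. \cite[\S4]{BZ}}]\label{lemma:conic}
Let $Q$ be a conic over a field $\LL\supset\KK$, and let
$G\subset\Aut(Q)$ be a finite abelian group with $|G|>4$. Then $G$ fixes
an $\LL$-point of~$Q$.
\end{lemma}

\begin{proof}
We have $\Aut(Q)=\mathrm{SO}(q)$, where $q$ is a ternary form
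defining~$Q$. Suppose that $q(v)\neq0$ for every common eigenvector $v$
of~$G$. Then $G$ acts on each such $v$ by signs, and $v^\perp$ is an
invariant complement to~$\LL v$. Splitting off eigenvectors one at a
time, we find that $G$ consists of diagonal matrices with entries $\pm1$
and determinant~$1$. So~$|G|\le4$.
\end{proof}

Let $\KK'$ be the perfect closure of~$\KK$. Fix an ample divisor $A$ on
$X$, and put
\[
m=8+4\,|K_X\cdot A|+8A^2.
\]
The next lemma replaces the theorem of Iskovskikh used in \cite{PS}
and~\cite{SV}.

\begin{lemma}\label{lemma:fibers}
Suppose that $\KK(X)$ is the function field of a conic $Q$
over~$\KK(t)$. Then there is a smooth projective surface $Y$ over $\KK'$
with a morphism $Y\to\PP^1$ that has generic fiber $Q_{\KK'(t)}$ and at
most $m$ singular geometric fibers.
\end{lemma}

\begin{proof}
We work over $\KK'$. Let $Z\to X_{\KK'}$ be a sequence of blow-ups after
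which $t$ becomes a morphism $Z\to\PP^1$. Let $F$ be the class of a
fiber over a rational point, and let $H$ be the pull-back of $A$, which
is nef. Put
\[
n=H\cdot F\ge1,\qquad D=nK_Z+2H.
\]
Since $K_Z\cdot F=-2$, we have $D\cdot F=0$.

Suppose that a component $E$ of a fiber satisfies $D\cdot E<0$. Then
$K_Z\cdot E<0$. Also $E$ is not proportional to the whole fiber, so
$E^2<0$. Blow down $E$, replace $H$ and $D$ by their push-forwards, and
repeat; note that $H$ stays nef. We arrive at a morphism
$\pi\colon Z\to Y$ over $\PP^1$ such that $\pi_*D$ is non-negative on
all components of the fibers, and hence zero on all of them. The divisor
$D-\pi^*\pi_*D$ is effective, because at each step $E$ enters it with
the coefficient~$(D\cdot E)/E^2>0$.

The divisor $\pi_*D$ has degree $0$ on the generic fiber, which is a
conic, so it is linearly equivalent to a combination of components of
fibers. By Zariski's lemma, $\pi_*D\equiv bF$ for a rational number~$b$.
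Since $\pi_*H$ and $H$ are nef, we have
\begin{gather*}
0\le(2\pi_*H)^2=(bF-nK_Y)^2=n^2K_Y^2+4bn,\\
bn=H\cdot\pi^*\pi_*D\le H\cdot D=nK_X\cdot A+2A^2.
\end{gather*}
Together these give $8-K_Y^2\le m$. Over $\bar\KK$, the surface $Y$ is
obtained from a $\PP^1$-bundle over $\PP^1$ by $8-K_Y^2$ blow-ups, at
least one in each singular fiber.
\end{proof}

We now recall some facts on quadratic forms, see
\cite[VI.1, VII.2.7, IX.3.1]{Lam}. Let $q$ be a non-degenerate form over
$\KK(t)$, and let $P\in\PP^1$ be a closed point with uniformizer
$\varpi$ and residue field~$\kappa$. Write $q\cong q'\perp\varpi q''$,
where $q'$ and $q''$ are diagonal and their coefficients are units
at~$P$. The \emph{residue} $\partial_P(q)$ is the class of the reduction
of $q''$ in the Witt group $W(\kappa)$. It defines a homomorphism
$W(\KK(t))\to W(\kappa)$ whose kernel does not depend on~$\varpi$.
Milnor's theorem says that a class with zero residues at all closed
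points of $\A^1$ comes from $W(\KK)$. Springer's theorem says that an
anisotropic form stays anisotropic over an extension of odd degree.

A conic $Q$ over $\KK(t)$ determines its ternary form $q$ up to isometry
and scaling. We scale $q$ so that its determinant is a square, which
determines it up to isometry. Define the \emph{discriminant}
$\Omega\subset\PP^1$ of $Q$ as the set of closed points $P$
with~$\partial_P(q)\neq0$.

\begin{lemma}\label{lemma:discriminant}
Suppose that $\KK(X)$ is the function field of a conic $Q$ over $\KK(t)$
with discriminant~$\Omega$.
\begin{itemize}
\item[(i)] One has $|\Omega(\bar\KK)|\le m$.
\item[(ii)] If $\Omega\subset\{0,\infty\}$, then $X$ is ruled.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P\in\Omega$, and let $P'$ be the point of $\PP^1_{\KK'}$ above it.
Since $\Char\KK\neq2$, the ramification index is odd and the residue
field extension is a union of extensions of odd degree. So
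$\partial_{P'}(q)\ne0$ by Springer's theorem. Suppose that the fibration
of Lemma~\ref{lemma:fibers} is smooth over~$P'$. Its relative
anticanonical embedding presents $Q_{\KK'(t)}$ by a form with unit
determinant over the local ring of~$P'$. Multiplying this form by its
determinant and diagonalizing, we get $\partial_{P'}(q)=0$. This
contradiction shows that all fibers over $\Omega(\bar\KK)$ are singular,
which proves~(i).

Now let $\Omega\subset\{0,\infty\}$. Let $q_1$ be the anisotropic form
over $\KK$ that represents $\partial_0(q)$ for the uniformizer~$t$. The
class $[q]-[tq_1]$ has no residues on $\A^1$, so by Milnor's theorem it
is represented by an anisotropic form $q_0$ over~$\KK$. The form
$q_0\perp tq_1$ is anisotropic, because non-zero values of its two
summands have $t$-adic valuations of different parity. We may assume
that $q$ is anisotropic too, since otherwise $Q\cong\PP^1$ and $X$ is
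ruled. Anisotropic forms in the same Witt class are isometric, so
\[
q\cong q_0\perp tq_1.
\]
If one of the summands has dimension $0$, then $Q$ comes from a conic
$C$ over $\KK$, and $\KK(X)=\KK(C)(t)$. Otherwise the equation of $Q$
can be solved as $t=-q_0/q_1$, and $X$ is rational. This proves~(ii).
\end{proof}

\begin{proposition}\label{proposition:CB}
If $X$ is not ruled, and $G\subset\Bir(X)$ is a finite abelian group
that preserves a conic bundle, then $|G|\le4m$.
\end{proposition}

\begin{proof}
Write $\KK(X)=\LL(Q)$, where $Q$ is a conic over a $G$-stable
field~$\LL$. By Lemma~\ref{lemma:base} we have $\LL=\KK(C)$ for a
conic~$C$. As $X$ is not ruled, $Q$ has no $\LL$-points. So the kernel
of $G\to\Aut(C)$ has order at most $4$ by Lemma~\ref{lemma:conic}.

Suppose that the image $\bar G\subset\Aut(C)$ has order greater
than~$m$. By Lemma~\ref{lemma:conic} again, $\bar G$ fixes a
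$\KK$-point. Thus $\LL=\KK(t)$ and $\bar G$ acts by affine
transformations of~$t$. Either all of them are translations, or one of
them has a unique fixed point in~$\A^1$. Such a point is defined over
$\KK$ and is fixed by the whole abelian group $\bar G$, and we move it
to~$0$. In both cases $\bar G$ acts on $\PP^1(\bar\KK)$ with trivial
stabilizers outside~$\{0,\infty\}$.

Applying an element of $G$ to the coefficients of $q$, we get a conic
over $\LL$ with the same function field, and hence a form isometric
to~$q$. So $\Omega$ is $\bar G$-invariant. By
Lemma~\ref{lemma:discriminant}(i), the set $\Omega(\bar\KK)$ contains no
orbit of length $|\bar G|$. Therefore $\Omega\subset\{0,\infty\}$, and
$X$ is ruled by Lemma~\ref{lemma:discriminant}(ii), a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

It remains to pass from abelian groups to arbitrary ones, which is a
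standard piece of group theory.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The group $\Bir(\PP^1\times C)$ contains $\KK^*$, whose finite subgroups
are unbounded. So (i) implies~(ii).

Assume~(ii). Then $X$ is not ruled by Lemma~\ref{lemma:base}. By
Propositions~\ref{proposition:dP} and~\ref{proposition:CB}, every
abelian subgroup of prime power order in $\Bir(X)$ has at most
$N=\max(B,4m)$ elements.

Let $G\subset\Bir(X)$ be any finite group, $G_1$ a Sylow subgroup of
$G$, and $G_0$ a maximal abelian normal subgroup of~$G_1$. Since $G_1$
is nilpotent, $G_0$ is its own centralizer in~$G_1$. So $G_1/G_0$ acts
faithfully on the set $G_0\setminus\{1\}$, and $|G_1|$ divides
$|G_0|\cdot(|G_0|-1)!$, which divides~$N!$. As this holds for every
Sylow subgroup, $|G|$ divides~$N!$.
\end{proof}

\begin{remark}\label{remark:smooth}
Over an imperfect field of odd characteristic $p$, the surface $X$ in
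Theorem~\ref{theorem:main} cannot be allowed to be merely regular. Take
$a\in\KK\setminus\KK^p$, and let $T$ be the regular projective curve
with affine equation $y^2=x^p-a$. It is geometrically rational, and
$h^1(\cO_T)=(p-1)/2$. The regular surface $\PP^1\times T$ is acted on
faithfully by~$\KK^*$. However, it has $H^1(\cO)\neq0$, so by
Lemma~\ref{lemma:model} it is not birational to the product of $\PP^1$
and a conic.
\end{remark}

\appendix
\section{One-parameter groups}\label{section:appendix}

The following fact goes back to M.\,Rosenlicht~\cite{Rosenlicht}. For
completeness we include the well-known elementary proof; for the
additive case cf.~\cite{CML}.

\begin{lemma}\label{lemma:Rosenlicht}
Let $R$ be the coordinate ring of an integral affine variety over $\KK$
with a non-trivial action of $\Gm$ or~$\Ga$. Then the fraction field of
$R$ has the form $\LL(s)$, where $\LL\supset\KK$ is a subfield and $s$
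is transcendental over~$\LL$.
\end{lemma}

\begin{proof}
An action of $\Gm$ is a $\mathbb{Z}$-grading of~$R$. Consider the
quotients of homogeneous elements. Those of degree $0$ form a field
$\LL$, and we take for $s$ one of least positive degree. Every
homogeneous element lies in $\LL s^k$ for some integer $k$, and the
powers of $s$ are linearly independent over~$\LL$.

An action of $\Ga$ is a homomorphism of algebras $R\to R[\tau]$,
$r\mapsto\sum D_i(r)\tau^i$, with $D_0=\mathrm{id}$ and
$D_iD_j=\binom{i+j}{i}D_{i+j}$. After inverting the non-zero invariants,
we may assume that the invariants form a field~$\LL$. Let $\deg r$ be
the degree in $\tau$ of the image of~$r$. Then
$\deg D_j(r)\le\deg r-j$; in particular, all leading coefficients lie
in~$\LL$. Choose $s$ of least positive degree~$n$. For $0<j<n$ the
element $D_j(s)$ is invariant, so
$\binom nj D_n(s)=D_{n-j}D_j(s)=0$. Thus $(1+\tau)^n=1+\tau^n$
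in~$\KK[\tau]$.

Let $\deg r=an+b$ with $0\le b<n$. The coefficient of $\tau^b$ in
$(1+\tau^n)^a(1+\tau)^b$ is $1$, so $\binom{an+b}{b}=1$ in~$\KK$. Hence
$D_bD_{an}(r)\neq0$ and $\deg D_{an}(r)=b$, which forces $b=0$. We can
therefore lower the degree of $r$ by subtracting an element
of~$\LL s^a$. By induction $R=\LL[s]$, and $s$ is transcendental over
$\LL$ because its powers have distinct degrees.
\end{proof}

\end{document}
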